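\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\sbs}{\subseteq}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}
\title{The diameter of the Saxl graph of a quasiprimitive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a finite quasiprimitive permutation group with minimal
  base size $2$. Then the Saxl graph of $G$ can be connected of
  arbitrarily large diameter, even if $G$ is simple and has only one
  non-trivial system of blocks. This settles the question of the
  diameter in a problem of Burness and Giudici. The Saxl graph is
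  shown to be connected if $G$ is of diagonal type or is isomorphic
  to $S_n$ with $n\geq 23$. In the latter case the diameter is at
  most linear in $n$, which is the correct order of magnitude.
\end{abstract}
\maketitle

\section{Introduction}
A base for a finite permutation group $G\leq\sym(\Omega)$ is a subset
of $\Omega$ which no non-identity element of $G$ fixes pointwise. We
write $b(G)$ for the least size of a base. Suppose that $G$ is
transitive and that $b(G)=2$. The Saxl graph $\Sigma(G)$, introduced
by T.C.~Burness and M.~Giudici \cite{BG}, has vertex set $\Omega$ and
its edges are the bases of size $2$. It is connected whenever $G$ is
primitive.

Much of the work on these graphs concerns the conjecture
\cite[Conjecture 4.5]{BG} that, for $G$ primitive, any two vertices
have a common neighbour. This was proved by Burness and H.Y.~Huang
\cite{BH} for almost simple groups with solvable point stabilizers.
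M.~Lee and T.~Popiel \cite{LP} verified it, apart from ten cases, for
affine groups with almost quasisimple point stabilizers of sporadic
type. Recently A.~Rizzoli and A.R.~Thomas \cite{RT} disproved the
conjecture. They constructed primitive groups whose Saxl graphs have
diameter $3$, and they asked \cite[Question 1.4]{RT} whether a larger
value can occur.

For transitive groups in general there is no bound on the number of
components, nor on the diameter in the connected case
\cite[Propositions 4.1 and 4.2]{BG}. The examples showing this are far
from being primitive. For this reason Burness and Giudici proposed, in
their list of open problems \cite[Section 7]{BG}, to study these
connectivity properties for groups close to being primitive, such as
quasiprimitive groups. (A permutation group is quasiprimitive if all
its non-trivial normal subgroups are transitive.) For the small simple
groups they examined the graph was always connected, and they found
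actions of $A_8$ and $M_{12}$ for which it has diameter $3$. We are
not aware of a quasiprimitive example of larger diameter in the
literature.

Our first theorem shows that the diameter is unbounded, even for
simple groups in which just one subgroup lies strictly between a point
stabilizer and the whole group.
\begin{thm}\label{thm:main}
  Let $p\geq 17$ be a prime, let $n=2p-2$, and let $G$ be $A_n$ or
  $S_n$. Then $G$ has a faithful quasiprimitive action with $b(G)=2$
  for which the following hold.
  \begin{enumerate}
  \item There is exactly one non-trivial system of blocks.
  \item The graph $\Sigma(G)$ is connected and has diameter at least
    $n/12$.
  \item Every odd cycle in $\Sigma(G)$ has length at least $n/6$.
  \end{enumerate}
\end{thm}
In particular, no two adjacent vertices of these graphs have a common
neighbour. If (1) is not required, then the diameter can be
prescribed.
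\begin{thm}\label{thm:exact}
  For every integer $d\geq 2$ each of the groups $A_{4d}$ and
  $S_{2d+1}$ has a faithful quasiprimitive action with minimal base
  size $2$ whose Saxl graph is connected of diameter $d$.
\end{thm}

In the other direction we prove a bound valid for all transitive
actions of a symmetric group with minimal base size $2$. Its proof
makes no use of the structure of the point stabilizer.
\begin{thm}\label{thm:upper}
  Let $n\geq 23$ and let $G=S_n$ act faithfully and transitively with
  $b(G)=2$. Then $\Sigma(G)$ has at most two components. If the action
  is quasiprimitive, then $\Sigma(G)$ is connected and has diameter at
  most $132n$.
\end{thm}
By Theorem \ref{thm:exact} the value $(n-1)/2$ is attained for every
odd $n\geq 5$, so this bound is best possible apart from the constant
factor.

A quasiprimitive group with non-Abelian socle $N$ is said here to be
of diagonal type if a point stabilizer in $N$ projects onto every
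simple direct factor of $N$. (This includes the simple and the
compound diagonal types of C.E.~Praeger \cite{P}.) The method used for
Theorem \ref{thm:upper} also gives the following.
\begin{thm}\label{thm:diagonal}
  If $G$ is a quasiprimitive group of diagonal type with $b(G)=2$,
  then $\Sigma(G)$ is connected.
\end{thm}

We note that two questions are left open. We do not know whether
$\Sigma(G)$ is connected for every quasiprimitive group $G$ with
$b(G)=2$. Also, the groups in Theorems \ref{thm:main} and
\ref{thm:exact} are imprimitive, so they do not answer the question of
Rizzoli and Thomas. They show that a positive answer would not extend
to simple groups with a unique non-trivial system of blocks.

\section{Preliminaries}
Groups act on the right and $x^y=y^{-1}xy$. The set of points moved by
a permutation $x\in S_n$ is denoted by $\supp(x)$. We will use the
classical observation, familiar from Bochert's theorem (see
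\cite[Section 3.3]{DM}), that the commutator of two permutations whose
supports have exactly one common point is a $3$-cycle.

Let $G$ be a finite transitive permutation group with $b(G)=2$ and
with point stabilizer $H$. We identify the points with the right
cosets of $H$ and put
\[
R=\{g\in G\mid H\cap H^g=1\}.
\]
This is a non-empty set satisfying $R=R^{-1}=HRH$. For $\ell\geq 1$
let $R^\ell$ be the set of products of $\ell$ elements of $R$. Each
$R^\ell$ is closed under taking inverses. Moreover $H\sbs R^2$, and so
$R^\ell\sbs R^{\ell+2}$.

The vertices $Hx$ and $Hy$ are adjacent if and only if $yx^{-1}\in R$.
Hence there is a walk of length $\ell$ from $H$ to $Hx$ precisely when
$x\in R^\ell$. It follows that $\Sigma(G)$ has $|G:\langle R\rangle|$
components, and that its diameter is at most $\ell$ if $R^\ell=G$.

\section{Perturbing a base}
In this section we move one point of a base by an element $x$ of
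$G$. Either the result is again a base, or a non-trivial commutator
involving $x$ lies in $R^2$.
\begin{lem}\label{lem:perturb}
  Let $g\in R$ and $x\in G$. Then one of the following holds.
  \begin{enumerate}
  \item $gx\in R$ and $x\in R^2$.
  \item There is an $h\in H\cap H^{gx}$ such that $xhx^{-1}h^{-1}$ is
    a non-identity element of $R^2$.
  \end{enumerate}
\end{lem}
\begin{proof}
  If $gx\in R$, then $x=g^{-1}(gx)\in R^2$. Otherwise choose a
  non-identity element $h$ of $H\cap H^{gx}$. Then $xhx^{-1}\in H^g$.
  As $H\cap H^g=1$, we have $xhx^{-1}\neq h$. Finally
  \[
  xhx^{-1}h^{-1}\in H^gH=g^{-1}(HgH)\sbs R^2.\qedhere
  \]
\end{proof}
We record two consequences.
\begin{cor}\label{cor:central}
  Let $M$ be a subgroup of $G$ containing $R$. Then no
  $x\in G\setminus M$ centralizes $M\cap M^x$.
\end{cor}
\begin{proof}
  We have $H\sbs R^2\sbs M$. Let $g\in R$ and $x\notin M$. Then
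  $gx\notin R$, so by Lemma \ref{lem:perturb} some element of
  $H\cap H^{gx}\leq M\cap M^x$ does not commute with $x$.
\end{proof}
\begin{cor}\label{cor:yij}
  Let $G=S_n$. For any distinct $i,j\in\{1,\ldots,n\}$ there is an
  element $y_{ij}\in R^2$ of one of the following forms.
  \begin{enumerate}
  \item $y_{ij}$ is a $3$-cycle moving both $i$ and $j$.
  \item $y_{ij}=(i\ j)\tau_{ij}$, where $\tau_{ij}$ is the identity or
    a transposition fixing $i$ and $j$.
  \end{enumerate}
\end{cor}
\begin{proof}
  By Lemma \ref{lem:perturb} with $x=(i\ j)$, the set $R^2$ contains
  either $x$ or the product of $x$ and a different transposition.
\end{proof}

\section{Symmetric groups}
In this section we prove Theorem \ref{thm:upper}. Let $G=S_n$ with
$n\geq 23$, and fix elements $y_{ij}$ as in Corollary \ref{cor:yij}.
The main step is to find a single $3$-cycle in a bounded power of $R$.
\begin{lem}\label{lem:one}
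  The set $R^{16}$ contains a $3$-cycle.
\end{lem}
\begin{proof}
  Suppose that it does not. Let $Y$ be the set of those elements of
  $R^4$ which move at most four points. Every $y_{ij}$ lies in $Y$ and
  has the form (2) of Corollary \ref{cor:yij}. Furthermore the
  following hold.
  \begin{enumerate}
  \item[(a)] The supports of two elements of $Y$ never have exactly
    one common point.
  \item[(b)] If $i$, $j$, $k$ are distinct, then
    $\tau_{ij}\neq\tau_{ik}$.
  \end{enumerate}
  Indeed, if (a) failed, then the commutator of the two elements would
  be a $3$-cycle in $R^{16}$. If (b) failed, then
  $y_{ij}y_{ik}=(i\ j)(i\ k)$ would be a $3$-cycle in $R^4$.

  We claim that $R$ preserves a partition of $\{1,\ldots,n\}$ into
  pairs. Fix a point $i$, and let $X$ be the support of $y_{ik}$ for
  some $k\neq i$. Let $j$ be one of the at least $19$ points outside
  $X$. By (a), the permutation $\tau_{ij}$ moves a point of
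  $X\setminus\{i\}$. This set has at most three elements. Hence there
  are a point $i'\in X\setminus\{i\}$ and a set $J$ of seven points
  outside $X$ such that
  \[
  y_{ij}=(i\ j)(i'\ l_j)\qquad\textrm{for } j\in J,
  \]
  for suitable points $l_j$. The $l_j$ are distinct by (b). So every
  point other than $i$ and $i'$ is moved by at most two of these seven
  permutations.

  Assume that some $y\in Y$ moves exactly one of $i$ and $i'$. It
  moves at most three further points, so for some $j\in J$ all these
  further points are fixed by $y_{ij}$. This contradicts (a). Thus
  every element of $Y$ moves both or neither of $i$ and $i'$.

  Call two points equivalent if they are moved by the same elements of
  $Y$. By the previous two paragraphs, the equivalence class of $i$ is
  \[
  \{i,i'\}=\bigcap_{j\in J}\supp(y_{ij}).
  \]
  Since $i$ was arbitrary, the classes form a partition $\mu$ into
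  pairs. If $r\in R$, then $y_{ij}^r\in Y$, and so the support of
  $y_{ij}^r$ is a union of classes. The intersection of these supports
  over $j\in J$ is $\{i,i'\}^r$, which is therefore a class. This
  proves the claim.

  Let $M$ be the stabilizer of $\mu$ in $G$. We may assume that
  $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ belong to $\mu$. Put
  \[
  s=(1\ 2)(3\ 4)(5\ 6),\qquad t=(2\ 3)(4\ 5)(6\ 1),\qquad
  x=sts=(1\ 4)(2\ 5)(3\ 6).
  \]
  The pairs in $\mu\setminus\mu^x$ are the $2$-cycles of $s$, and the
  pairs in $\mu^x\setminus\mu$ are the $2$-cycles of $t$. Hence
  $x\notin M$, and $M\cap M^x$ centralizes both $s$ and $t$. But then
  $x$ centralizes $M\cap M^x$, which contradicts Corollary
  \ref{cor:central}.
\end{proof}
From now on let $\sigma\in R^{16}$ be a $3$-cycle, with support
$K=\{a,b,c\}$.
\begin{lem}\label{lem:all}
  For every $j\notin\{a,b\}$ both $3$-cycles with support $\{a,b,j\}$
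  lie in $R^{88}$.
\end{lem}
\begin{proof}
  We may assume that $j\notin K$. First we find a $3$-cycle
  $\rho\in R^{20}$ whose support contains $j$ and meets $K$. If
  $y_{cj}$ is a $3$-cycle, take $\rho=y_{cj}$. Otherwise take
  $\rho=\sigma^{y_{cj}}$. In this case $y_{cj}$ maps $c$ to $j$, and
  it either interchanges $a$ and $b$ or fixes at least one of them, so
  $\rho$ is as required.

  If $\supp(\rho)$ meets $K$ in a single point $u$, then one of
  $\rho$, $\rho^{-1}$ maps $u$ to $j$ and fixes the other two points
  of $K$. The conjugate of $\sigma$ by this element lies in $R^{56}$.
  So in any case $R^{56}$ contains a $3$-cycle whose support consists
  of $j$ and two points of $K$. Conjugating it by $\sigma$ or
  $\sigma^{-1}$ if necessary, we obtain a $3$-cycle in $R^{88}$ with
  support $\{a,b,j\}$. Its inverse also lies in $R^{88}$.
\end{proof}
We now finish the proof of Theorem \ref{thm:upper}. A cycle of length
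$k\geq 2$ is a product of at most $k+1$ transpositions of the form
$(a\ j)$. So an element of $A_n$ is a product of an even number, at
most $3n/2$, of these. We group the factors in pairs and write
\[
(a\ j)(a\ k)=\bigl((a\ j)(a\ b)\bigr)\bigl((a\ b)(a\ k)\bigr).
\]
Each of the two terms on the right is the identity or one of the
$3$-cycles in Lemma \ref{lem:all}. Hence $A_n\sbs R^{132n}$, and
$\Sigma(G)$ has at most two components. If the action is
quasiprimitive, then $A_n$ is transitive, and so
$G=HA_n=R^{132n}$.

\section{Groups of diagonal type}
In this section we deduce Theorem \ref{thm:diagonal} from Corollary
\ref{cor:central}.

Let $G$ be as in the theorem and let $N$ be its socle. Assume that
$\Sigma(G)$ is not connected. Then $R$, and hence $H$, is contained in
a maximal subgroup $M$ of $G$. Every non-trivial normal subgroup $L$
of $G$ satisfies $G=HL$, so $M$ is core-free. Thus $G$ acts faithfully
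and primitively on the cosets of $M$, and $M\cap N$ projects onto
every simple factor of $N$.

By the O'Nan--Scott theorem \cite{LPS2} this action has the following
form. There are a non-Abelian simple group $T$ and integers $k\geq 2$,
$m\geq 1$ with $N=(T^k)^m$. Let $\Delta$ be the set of right cosets of
the diagonal subgroup $D$ of $T^k$. The group
$W=T^k.(\Out(T)\times S_k)$ acts on $\Delta$, and the stabilizer of
$D$ is $\Aut(T)\times S_k$. Then $G\leq W\wr S_m$ acts on $\Delta^m$
in the product action, and $M$ is the stabilizer of $(D,\ldots,D)$.

Choose a non-identity element $t\in T$ of odd order. Define
$x_0\in T^k\setminus D$ by $x_0=(t,1,\ldots,1)$ if $k\geq 3$, and by
$x_0=(t,t^{-1})$ if $k=2$. We claim that every
$w\in\Aut(T)\times S_k$ fixing the point $Dx_0$ centralizes $x_0$.
Indeed, $x_0^w=(s,\ldots,s)x_0$ for some $s\in T$. If $k\geq 3$, then
$s$ is a repeated entry of $x_0^w$, and so $s=1$. If $k=2$, then
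$x_0^w=(u,u^{-1})$ with $u$ of odd order. From $u=st$ and
$u^{-1}=st^{-1}$ we get $u^2=t^2$, and so $u=t$. The claim follows.

Now put $x=(x_0,1,\ldots,1)\in N\setminus M$. An element of
$M\cap M^x$ fixes both $(D,\ldots,D)$ and $(Dx_0,D,\ldots,D)$. So it
preserves the first coordinate and acts there as an element $w$ of the
above kind. Thus $x$ centralizes $M\cap M^x$. This contradicts
Corollary \ref{cor:central}, and Theorem \ref{thm:diagonal} is proved.

\section{Actions on tuples}
In this section we prove Theorem \ref{thm:exact}. The vertices of the
Kneser graph $K(n,m)$ are the $m$-subsets of $\{1,\ldots,n\}$, two of
them being adjacent if they are disjoint. By a theorem of
M.~Valencia-Pabon and J.-C.~Vera \cite{VV}, for $e\geq 1$ the graph
$K(2m+e,m)$ is connected of diameter $\lceil (m-1)/e\rceil+1$.

Let $(G,m,e)$ be $(S_{2d+1},d,1)$ or $(A_{4d},2d-1,2)$, and put
$n=2m+e$. Let $G$ act on the set of $m$-tuples of distinct elements of
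$\{1,\ldots,n\}$. The action is faithful and not regular. It is
quasiprimitive, since $n\geq 5$ and $A_n$ is transitive on these
tuples.

Two tuples form a base if and only if at most $e$ points occur in
neither of them, that is, if and only if their underlying sets are
disjoint. In particular $b(G)=2$. Two different tuples with the same
underlying set are at distance $2$ in $\Sigma(G)$. The distance of any
two other tuples equals the distance of their underlying sets in
$K(n,m)$. In both cases $K(n,m)$ has diameter $d\geq 2$, and hence so
does $\Sigma(G)$.

\section{Actions with a unique system of blocks}
Finally we prove Theorem \ref{thm:main}. Let $p\geq 17$ be a prime,
let $n=2p-2$, and let $G$ be $A_n$ or $S_n$. We will use the fact that
$AGL(1,p)$ is a maximal subgroup of $S_p$ (see \cite{LPS1}).

Let $\Omega$ be the set of pairs $(B,F)$, where $B$ is a $p$-subset of
$\{1,\ldots,n\}$ and $F\leq\sym(B)$ is permutation isomorphic to
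$AGL(1,p)$. The complement of $B$ is denoted by $\overline B$. The
stabilizer of $(B,F)$ in $G$ is
\[
H=G\cap\bigl(F\times\sym(\overline B)\bigr).
\]
The group $S_n$ is transitive on $\Omega$, and
$F\times\sym(\overline B)$ contains odd permutations. So $A_n$ is
transitive too, and the action of $G$ is faithful and quasiprimitive.

Part (1) of the theorem is equivalent to the following.
\begin{lem}
  The only subgroup strictly between $H$ and $G$ is the setwise
  stabilizer of $B$.
\end{lem}
\begin{proof}
  Let $H\leq M<G$. The orbits of $H$ on $\{1,\ldots,n\}$ are $B$ and
  $\overline B$. Suppose that $M$ is transitive on this set. It
  contains a $3$-cycle, but it does not contain $A_n$ since $G=HA_n$.
  So $M$ is imprimitive by Jordan's theorem \cite[Section 3.3]{DM}.
  A permutation moving a non-trivial block moves at least four points.
  Hence the $3$-cycles in $\alt(\overline B)$ fix every block, and
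  $\overline B$ lies in a single block. This block is $H$-invariant,
  so it equals $\overline B$. This is impossible, as $p-2$ does not
  divide $2p-2$.

  Thus $M$ lies in the stabilizer $M_0$ of $B$. The restriction map
  $M_0\to\sym(B)$ is surjective, and $H$ is the full preimage of the
  maximal subgroup $F$. Hence $M=H$ or $M=M_0$.
\end{proof}
\begin{lem}\label{lem:base}
  We have $b(G)=2$, and $\Sigma(G)$ is connected.
\end{lem}
\begin{proof}
  First notice that the subset $\{0,1,3\}$ of $\mathbb F_p$ has
  trivial setwise stabilizer in $AGL(1,p)$. Indeed, this stabilizer
  embeds in $S_3$. If it contained an involution, then one of the
  three points would be the midpoint of the other two, forcing
  $p\in\{2,5\}$. If it contained an element of order $3$, then it
  would contain the map $z\mapsto 2z+1$, forcing $p=7$.

  Choose $p$-subsets $B$ and $B'$ with $|B\cap B'|=3$. By the above,
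  we can choose $F\leq\sym(B)$ and $F'\leq\sym(B')$ such that
  $B\cap B'$ has trivial setwise stabilizer in both. An element of
  $S_n$ fixing $(B,F)$ and $(B',F')$ then fixes the $n-1$ points of
  $B\cup B'$, so it is the identity. Since $H\neq 1$, we get $b(G)=2$.

  The graph $\Sigma(S_n)$ is connected by Theorem \ref{thm:upper}, and
  it is a spanning subgraph of $\Sigma(A_n)$.
\end{proof}
For $p$-subsets $B$ and $B'$ put $\delta(B,B')=|B\setminus B'|$. This
is a metric. Our last lemma compares it with the lengths of walks in
$\Sigma(G)$.
\begin{lem}\label{lem:walk}
  Suppose that there is a walk of length $\ell$ from $(B,F)$ to
  $(B',F')$.
  \begin{enumerate}
  \item If $\ell$ is even, then $\delta(B,B')\leq 3\ell$.
  \item If $\ell$ is odd, then $\delta(B,B')\geq p-1-3\ell$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $B_0,B_1,\ldots,B_\ell$ be the subsets occurring along the walk.
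  A $3$-cycle with support in $\overline{B_i}\cap\overline{B_{i+1}}$
  would fix two adjacent vertices. Hence
  $|\overline{B_i}\cap\overline{B_{i+1}}|\leq 2$, and so
  $|B_i\cap B_{i+1}|\leq 4$. Since
  \[
  B_i\setminus B_{i+2}\sbs (B_i\cap B_{i+1})\cup
  (\overline{B_{i+1}}\cap\overline{B_{i+2}}),
  \]
  we have $\delta(B_i,B_{i+2})\leq 6$. This gives (1). If $\ell$ is
  odd, then
  \[
  \delta(B_0,B_\ell)\geq\delta(B_0,B_1)-\delta(B_1,B_\ell)
  \geq (p-4)-3(\ell-1)=p-1-3\ell.\qedhere
  \]
\end{proof}
Take two vertices $(B,F)$ and $(B',F')$ with $\delta(B,B')=(p-1)/2$.
By Lemma \ref{lem:walk}, every walk between them has length at least
$(p-1)/6=n/12$. Together with Lemma \ref{lem:base} this proves part
(2) of Theorem \ref{thm:main}. For a closed walk of odd length $\ell$,
Lemma \ref{lem:walk} gives $\ell\geq (p-1)/3=n/6$, which is part (3).

\end{document}
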